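\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\Prb{{\mathbb P}}
\def\UU{{\mathcal U}}
\def\MM{{\mathcal M}}
\def\Leray{{\mathcal P}_H}
\def\la{\langle}
\def\ra{\rangle}
\def\grad{\nabla_{h}}
\def\Lap{\Delta_{h}}
\def\dz{\partial_{z}}
\def\eps{\varepsilon}

\title[Primitive Equations with noise in the energy space]{Invariant Measures for the Three Dimensional Stochastic Primitive Equations with Noise in the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

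\begin{abstract}
We prove that the stochastic 3D Primitive Equations are globally well-posed and generate a Feller semigroup as soon as the noise coefficient is Lipschitz in $L^2$. An ergodic invariant measure exists if the growth constant of the noise is less than twice the first eigenvalue. Counterexamples show that the space $L^2$ and this constant are both sharp. For noise in $H^s$, with any $s\geq0$, every invariant measure is carried by $H^{s+1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Primitive Equations are the hydrostatic model behind large scale computations of the ocean and the atmosphere. When they are driven by white noise, their statistical equilibria are described by invariant measures. In equilibrium the viscous dissipation balances the energy supplied by the noise, and this balance involves only the $L^2$ norm of the noise coefficient. We show that no stronger norm is needed to construct the dynamics and its invariant measures.

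Global weak solutions of the deterministic equations go back to \cite{LTW}, and global strong solutions were obtained in \cite{CT}; see \cite{KZ} for physical boundary conditions. Uniqueness of weak solutions is known under additional assumptions \cite{LT,BI} and in two dimensions \cite{LLTW}, while the preprint \cite{NU} shows that it fails for general $L^2$ data in three dimensions.

Global strong solutions of the stochastic equations were constructed in \cite{GH} for additive noise and in \cite{DGTZ} for multiplicative noise. The conditions on the noise were relaxed in \cite{BS,AHHS}, where it still takes values in $H^1$, and transport noise with H\"older coefficients of exponent above $1/2$ is treated in \cite{Ag1}. For noise in $L^2$, only martingale solutions, without uniqueness, appear to be available; see \cite{GTW}, and \cite{DZ} for Markov selections.

The work closest to ours is that of Glatt-Holtz, Kukavica, Vicol, and Ziane \cite{GKVZ}. They prove that an ergodic invariant measure exists if the noise coefficient $\sigma$ is Lipschitz in each of $L^2$, $H^1$, and $H^2$, obeys linear bounds for $\sigma$ in $L^{14}$ and for $\dz\sigma$ in $L^6$, and has a small growth constant in $L^2$. They also obtain logarithmic moments in $H^{2+1/42}$, and conjecture that for smooth noise the invariant measures are carried by $C^\infty$. For additive noise Agresti \cite{Ag2} confirmed the conjecture, by showing that noise in $H^s$ with $s\geq2$ leads to measures carried by $H^{s'}$ for all $s'<s+1$. Uniqueness of the invariant measure is proven for nondegenerate additive noise in \cite{Ag2}, and for finitely many forced modes by Lin, Liu, and Lu \cite{LLL}. These two papers also improve on the logarithmic bounds in the additive case.

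Here we remove from the existence theorem of \cite{GKVZ} the four hypotheses that involve norms other than $L^2$, and we find the sharp form of the remaining two (Theorems~\ref{thm:existence} and~\ref{thm:sharp}). We also determine the Sobolev regularity of invariant measures for state-dependent noise of any nonnegative regularity (Theorem~\ref{thm:regularity}).

Two obstacles arise. First, the global theory rests on an $L^q$ estimate with $q>2$, which exploits the two dimensional nature of the pressure \cite{CT,KZ,GKVZ}. For $L^2$ noise the It\^o correction in this estimate may be infinite. Subtracting the stochastic convolution $Z$ produces instead the term $w\dz Z$, which is a product of two factors known only to be square integrable. We work with the energies above dyadic levels, whose It\^o corrections see only the $L^2$ norm of $\sigma$. Such truncations are due to De Giorgi and Stampacchia; see \cite{HWW,DG} for stochastic versions. We do not iterate them, but sum a high power of them. The resulting functional, a power of a Lorentz norm, obeys a closed inequality for every $q<6$.

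Second, the usual uniqueness proofs need more regularity of $\dz v$ than even the linear equation provides. We measure the difference of two solutions in a norm of negative vertical order, an idea used by Iftimie \cite{If} for the anisotropic Navier-Stokes equations. A commutator estimate then closes as soon as both solutions are bounded in $L^q$ for some $q>4$. The theory thus fits in the window $4<q<6$.

\subsection{The stochastic Primitive Equations}
We use the periodic setting of \cite{GKVZ}. Let $\TT^2=(\RR/\ZZ)^2$ and $\TT^3=\TT^2\times(\RR/2\ZZ)$, with points $(x,z)$. The subscript $h$ refers to the variable $x$, and $M$ is the average in $z$. Set
\[
H=\Bigl\{v\in L^2(\TT^3;\RR^2)\colon \grad\cdot Mv=0,\ \int_{\TT^3}v=0\Bigr\},\qquad V=H\cap H^1,
\]
and let $\Leray$ be the orthogonal projection onto $H$. The first eigenvalue of $-\Delta$ on $H$ is $\lambda_1=\pi^2$. With
\[
w(v)=-\int_0^z\grad\cdot v\,dz',\qquad u(v)=(v,w(v)),\qquad B(f,g)=u(f)\cdot\nabla g,
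\]
the field $u(v)$ is periodic and divergence free, and the equations read
\begin{equation}\label{eq:PE}
dv+\bigl(B(v,v)+\grad p-\Delta v\bigr)dt=\sigma(v)\,dW=\sum_k\sigma_k(v)\,dW^k .
\end{equation}
Here $W$ is a cylindrical Brownian motion on a separable Hilbert space $\UU$. The pressure is
\begin{equation}\label{eq:p}
p=\mathcal R(v\otimes v),\qquad \mathcal RF=(-\Lap)^{-1}\sum_{i,j=1}^2\partial_i\partial_jMF_{ij},
\end{equation}
so that $B(v,v)+\grad p=\Leray B(v,v)$. Solutions that are even in $z$ correspond to the Neumann problem on $\TT^2\times(0,1)$.

We write $\|\cdot\|$ for the $L^2$ norm, and on $H$ we take $\|v\|_{H^s}=\|(-\Delta)^{s/2}v\|$. Applied to $\sigma(v)$, these symbols denote the norms of the Hilbert-Schmidt classes $L_2(\UU,H^s)$. We often use
\begin{equation}\label{eq:aniso}
\|f\|_{L^r_xL^2_z}\leq C\|f\|_{L^2_zH^{1-2/r}_x}\quad(2\leq r<\infty),\qquad
\|u(v)\|_{L^\infty_z}\leq C\bigl(\|v\|_{L^2_z}+\|\nabla v\|_{L^2_z}\bigr).
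\end{equation}
Our standing assumption is that $\sigma\colon H\to L_2(\UU,H)$ satisfies
\begin{equation}\label{eq:Lip}
\|\sigma(0)\|\leq L,\qquad \|\sigma(v_1)-\sigma(v_2)\|\leq L\|v_1-v_2\|.
\end{equation}
This allows every additive noise with finite energy input. It also allows finitely many pointwise coefficients $\Leray g_k(x,z,v(x,z))$, with $g_k$ bounded, measurable, and uniformly Lipschitz in $v$. Nonlinear coefficients of this kind are in general not Lipschitz on $V$, even when the $g_k$ are smooth.

\subsection{Well-posedness results}
We need the following known result, and only for noise with finitely many Fourier modes.

\begin{theorem}[{\bf Strong solutions}, {\cite{DGTZ}, \cite[Theorem 1.3]{GKVZ}}]\label{thm:strong}
Let $\sigma$ be Lipschitz from $H\cap H^j$ to $L_2(\UU,H\cap H^j)$ for $j=0,1,2$. For every $\mathcal F_0$-measurable $v_0\in V$, equation \eqref{eq:PE} has a unique adapted solution with $v(0)=v_0$ and paths in $C([0,\infty);V)\cap L^2_{loc}([0,\infty);H^2)$.
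\end{theorem}

By a \emph{weak solution} we mean an adapted process whose paths are weakly continuous in $H$, belong to $L^2_{loc}([0,\infty);V)$, and satisfy \eqref{eq:PE}--\eqref{eq:p} in the sense of distributions. The stochastic basis is prescribed, and no energy inequality is required. Our phase space is
\[
X=H\cap L^5(\TT^3),
\]
in which $V$ is compactly embedded. Any exponent in $(4,6)$ could replace $5$.

\begin{theorem}[\bf Existence and uniqueness]\label{thm:wp}
Assume \eqref{eq:Lip}. For every $\mathcal F_0$-measurable $v_0\in X$ there is exactly one weak solution $v(t,v_0)$ with initial datum $v_0$. Its paths belong to $C([0,\infty);H)\cap C((0,\infty);L^q)$ for all $q<6$.
\end{theorem}

\subsection{The Markov semigroup and invariant measures}
For a bounded Borel function $\varphi$ on $X$, let $P_t\varphi(v_0)=\EE\varphi(v(t,v_0))$.

\begin{theorem}[\bf Feller property]\label{thm:Feller}
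Under \eqref{eq:Lip}, $P_t$ is a Markov semigroup which maps $C_b(X)$ into itself.
\end{theorem}

A Borel probability measure $\mu$ on $X$ is \emph{invariant} if $P_t^*\mu=\mu$ for all $t\geq0$. It is \emph{ergodic} if it is an extreme point of the set of invariant measures.

\subsection{Main results}

\begin{theorem}[\bf Existence of an ergodic invariant measure]\label{thm:existence}
Assume \eqref{eq:Lip}. Then every invariant measure is carried by $V$, and the following hold.
\begin{enumerate}
\item[(i)] Suppose that for some $\eps_\sigma\in[0,2\lambda_1)$ we have
\begin{equation}\label{eq:growth}
\|\sigma(v)\|^2\leq C_\sigma+\eps_\sigma\|v\|^2,\qquad v\in H.
\end{equation}
Then an ergodic invariant measure exists, and every invariant measure $\mu$ satisfies
\[
\int\|\nabla v\|^2d\mu\leq\frac{\lambda_1C_\sigma}{2\lambda_1-\eps_\sigma}.
\]
\item[(ii)] In general, an ergodic invariant measure exists if and only if there are $v_0\in X$ and $R>0$ with
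\begin{equation}\label{eq:crit}
\limsup_{T\to\infty}\frac1T\int_0^T\Prb\bigl(\|v(t,v_0)\|\leq R\bigr)dt>0 .
\end{equation}
\end{enumerate}
\end{theorem}

For $s>0$, we say that $\sigma$ has \emph{regularity $s$} if
\begin{equation}\label{eq:reg}
\|\sigma(v)\|_{H^r}\leq C_r(1+\|v\|_{H^r})^{k_r},\qquad v\in H\cap H^r,
\end{equation}
for $r=s$ and for all integers $r\in[1,s]$, where $k_r=1$ if $r\leq1$. No Lipschitz condition is imposed in these spaces.

\begin{theorem}[\bf Regularity of invariant measures]\label{thm:regularity}
Assume \eqref{eq:Lip}, and let $\sigma$ have regularity $s>0$. Then every invariant measure $\mu$ is carried by $H^{s+1}$. If moreover $s\geq1$ and \eqref{eq:growth} holds with $\eps_\sigma<2\lambda_1$, then
\[
\int\|v\|_{H^{s+1}}^\alpha d\mu<\infty
\]
for some $\alpha>0$. One may take $\alpha=1/3$ if $s=1$, and $\alpha=2/19$ if $s=2$ and $k_2=1$.
\end{theorem}

Under the hypotheses of \cite{GKVZ} we therefore have a power moment in $H^3$. If $\sigma$ has every integer regularity, then $\mu(C^\infty)=1$, which proves the conjecture of \cite{GKVZ} for multiplicative noise as well.

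\begin{theorem}[\bf Optimality]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] There is an additive noise which lies in $L_2(\UU,H^{-\eps})$ for all $\eps>0$, and for which \eqref{eq:PE} has no weak solution.
\item[(ii)] For every $s\geq0$ there are an additive noise in $L_2(\UU,H\cap H^s)$ and an invariant measure $\mu$ with $\mu(H^{s+1+\eps})=0$ for all $\eps>0$.
\item[(iii)] There is an affine noise acting on two Fourier modes, which obeys \eqref{eq:Lip} and \eqref{eq:growth} with $\eps_\sigma=2\lambda_1$, and for which there is no invariant measure.
\end{enumerate}
\end{theorem}

The constant $2\lambda_1$ is the one suggested by the energy balance. However, the nonlinearity might still restore equilibrium by moving energy to higher modes. To exclude this in (iii), we prove that a shear flow of unbounded random amplitude is nonlinearly stable.

\begin{remark}[\bf Limitations]
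We do not claim that the exponents $\alpha$ are optimal. Moments of all orders, however, are false under \eqref{eq:growth}. Indeed, let $e=(\cos\pi z,0)$ and $\sigma(v)=(1+\eps\la v,e\ra^2)^{1/2}e$. The line $\{ae\colon a\in\RR\}$ then carries an invariant measure with density proportional to $(1+\eps a^2)^{-1-\pi^2/\eps}$. We do not treat temperature, lateral walls, or solutions with infinite dissipation.
\end{remark}

{\bf Organization of the paper.} Section~\ref{sec:level} contains the $L^q$ bounds. Theorems~\ref{thm:wp} and~\ref{thm:Feller} are proven in Section~\ref{sec:Feller}, and Theorems~\ref{thm:existence}, \ref{thm:regularity}, and~\ref{thm:sharp} in Sections~\ref{sec:existence}, \ref{sec:regularity}, and~\ref{sec:sharp}, respectively. Throughout, $\MM$ is a continuous local martingale which may change from line to line.

\section{Level set bounds}\label{sec:level}

In this section we show that every weak solution is bounded in $L^q$ at positive times, for all $q<6$. We begin with the pressure and the It\^o formula. The Lorentz spaces are denoted by $L^{q,r}$.

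\begin{lemma}[\bf Pressure bounds]\label{lem:pressure}
Let $2<q<\infty$. If $f\in H^1(\TT^3;\RR^2)$, and if $F$ is a matrix field such that $|F|\leq g^2$ with $g\in H^1(\TT^3)$, then
\[
\|\mathcal R(f\otimes f)\|_{L^q}\leq C\|f\|_{L^{q,\infty}}\|\nabla f\|,\qquad \|\mathcal RF\|\leq C\|g\|\,\|g\|_{H^1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pressure}]
Let $1/r=1/q+1/2$. By the Calder\'on-Zygmund and Sobolev inequalities in two dimensions, $(-\Lap)^{-1}\grad\cdot M$ maps $L^r(\TT^3)$ to $L^q(\TT^2)$. Since this holds for all $q\in(2,\infty)$, real interpolation shows that it maps $L^{r,2}$ to $L^{q,2}\subset L^q$. We apply it to $\grad\cdot(f\otimes f)$, whose $L^{r,2}$ norm is at most $C\|f\|_{L^{q,\infty}}\|\nabla f\|$ by H\"older's inequality in Lorentz spaces \cite{ON}. The second bound follows from $\|\mathcal RF\|\leq C\|g\|_{L^4_xL^2_z}^2$ and \eqref{eq:aniso}.
\end{proof}

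\begin{lemma}[\bf It\^o formula for weak solutions]\label{lem:Ito}
Let $v$ be a weak solution, and let $\Psi\in C^2(\RR^2)$ have a bounded Hessian. Then
\begin{align*}
d\int\Psi(v)+\sum_{i=1}^3\int\Psi''(v)[\partial_iv,\partial_iv]\,dt
&=\int p\,\grad\cdot\bigl(\Psi'(v)\bigr)dt+\frac12\sum_k\int\Psi''(v)[\sigma_k(v),\sigma_k(v)]\,dt\\
&\quad+\la\Psi'(v),\sigma(v)\,dW\ra .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Ito}]
This is a renormalization argument in the manner of \cite{DL}. On bounded time intervals, $u(v)$ and $\nabla v$ are square integrable in space-time. So is $p$, by Lemma~\ref{lem:pressure}, and $B(v,v)$ is integrable.

Suppose first that $\Psi$ has compact support. Mollify \eqref{eq:PE} in space, apply the It\^o formula to $\Psi(v_\eps)$ at each point, and integrate over $\TT^3$, integrating by parts in the viscous and pressure terms. The mollifications of $\nabla v$, $p$, and $\sigma(v)$ converge in $L^2$, and those of $B(v,v)$ converge in $L^1$. Also, $\Psi'(v_\eps)$ and $\Psi''(v_\eps)$ are bounded and converge in measure. Thus every term converges, the stochastic integral in probability. The limit of the transport term is $\int u(v)\cdot\nabla(\Psi(v))$. It vanishes for a.e.\ time, because $u(v)\in L^2$ is divergence free and $\Psi(v)\in H^1$.

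In general, we apply the formula to $\Psi_R=\Psi\chi(\cdot/R)$, where $\chi$ is a smooth cutoff. Since $|\Psi_R^{(j)}(\xi)|\leq C(1+|\xi|)^{2-j}$ for $j=0,1,2$ and $R\geq1$, we may let $R\to\infty$ by dominated convergence.
\end{proof}

The choice $\Psi(\xi)=|\xi|^2$ gives the energy equality
\begin{equation}\label{eq:energy}
d\|v\|^2+2\|\nabla v\|^2dt=\|\sigma(v)\|^2dt+2\la v,\sigma(v)\,dW\ra .
\end{equation}
Hence weak solutions are continuous in $H$. By the Burkholder-Davis-Gundy and Gr\"onwall inequalities,
\begin{equation}\label{eq:energy:moment}
\EE\sup_{[0,T]}\|v\|^2+\EE\int_0^T\|\nabla v\|^2dt\leq C_{L,T}\bigl(1+\EE\|v(0)\|^2\bigr).
\end{equation}
The next lemma is the central estimate of the paper.

\begin{lemma}[\bf Bound in $L^{q,\infty}$]\label{lem:Lorentz}
Let $2<q<6$, and let $m>2q/(6-q)$ be an integer. There is a constant $C=C(q,m,L)$ with the following property. For every weak solution, every $t_0\geq0$, and every $K\geq1$, with probability at least $1-1/K$ we have
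\[
\|v(t)\|_{L^{q,\infty}}^{qm}\leq CK\bigl(1+\|v(t_0)\|_{L^q}\bigr)^{qm}\exp\Bigl(C\int_{t_0}^t\bigl(1+\|\nabla v\|^2+\|v\|^{6m}\bigr)ds\Bigr)\quad\text{for all }t\geq t_0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Lorentz}]
\emph{Step 1: the functional.} Define $\phi$ on $[0,\infty)$ by $\phi(0)=\phi'(0)=0$ and $\phi''(r)=\min\{(r-1)_+,1\}$. Then $\phi$ vanishes on $[0,1]$, $\phi(r)\leq r^2$, and $\phi(r)\geq cr^2$ for $r\geq2$. Since $\phi''$ is nondecreasing, integrating $(\phi'^2)'=2\phi'\phi''$ gives
\begin{equation}\label{eq:phi}
\phi'^2\leq2\phi\phi''\leq2\phi .
\end{equation}
For $\lambda\in\{1,2,4,\dots\}$ let $\Phi_\lambda(\xi)=\lambda^2\phi(|\xi|/\lambda)$. Its Hessian has the eigenvalues $\phi''(r)$ and $\phi'(r)/r$, where $r=|\xi|/\lambda$. Thus $0\leq\Phi_\lambda''(\xi)\leq\mathbf 1_{\{|\xi|>\lambda\}}I$. Set
\[
E_\lambda=\int\Phi_\lambda(v),\qquad D_\lambda=\sum_{i=1}^3\int\Phi_\lambda''(v)[\partial_iv,\partial_iv],\qquad \nu_\lambda=|\{|v|>\lambda\}|,\qquad g_\lambda=\Phi_\lambda(v)^{1/2}.
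\]
By \eqref{eq:phi} we have $\|\nabla g_\lambda\|^2\leq D_\lambda\leq\|\nabla v\|^2$. Fix a dyadic $N\geq2$, and let
\[
a_\lambda=\lambda^{q-2}E_\lambda,\qquad F_N=1+\sum_{\lambda\leq N}a_\lambda^m,\qquad A=F_N^{1/m}.
\]
All constants below are independent of $N$. We have $\nu_1\leq2$, and $\lambda^q\nu_\lambda\leq Ca_{\lambda/2}$ for $\lambda\geq2$. Also $\sum_\lambda a_\lambda\leq\int|v|^2\sum_{\lambda<|v|}\lambda^{q-2}\leq C\|v\|_{L^q}^q$. Therefore
\begin{equation}\label{eq:equiv}
\bigl\|(\lambda^q\nu_\lambda)_{\lambda\leq N}\bigr\|_{\ell^m}\leq CA,\qquad A\leq C(1+\|v\|_{L^q})^q .
\end{equation}

Let $S=\|\sigma(v)\|^2$, and apply Lemma~\ref{lem:Ito} to $\Phi_\lambda$. By the Cauchy-Schwarz inequality for the form $\Phi_\lambda''$, the pressure term is at most $\frac12D_\lambda+\int_{\{|v|>\lambda\}}p^2$. The It\^o correction is at most $S/2$. By \eqref{eq:phi}, the quadratic variation of $E_\lambda$ has density at most $2E_\lambda S$. Since $m\geq2$, the It\^o formula gives
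\begin{equation}\label{eq:am}
d(a_\lambda^m)\leq ma_\lambda^{m-1}\Bigl(b_\lambda+m\lambda^{q-2}S-\frac12\lambda^{q-2}D_\lambda\Bigr)dt+d\MM,\qquad b_\lambda=\lambda^{q-2}\int_{\{|v|>\lambda\}}p^2 .
\end{equation}

\emph{Step 2: the pressure.} Fix a time at which $\kappa=\|\nabla v\|\in(0,\infty)$, and let $f=v\min\{1,N/|v|\}$. Then $|\nabla f|\leq|\nabla v|$, and $\|f\|_{L^{q,\infty}}^q\leq CA$ by \eqref{eq:equiv}. Moreover,
\[
|v\otimes v-f\otimes f|\leq|v|^2\mathbf 1_{\{|v|>N\}}\leq Cg_{N/2}^2,\qquad \|g_{N/2}\|_{H^1}\leq C\kappa .
\]
Let $p_1=\mathcal R(f\otimes f)$ and $p_2=p-p_1$. Lemma~\ref{lem:pressure} yields
\[
\|p_1\|_{L^q}^q\leq C\kappa^qA,\qquad \|p_2\|^2\leq C\kappa^2E_{N/2}\leq C\kappa^2N^{2-q}A .
\]
We split
\[
b_\lambda\leq2\kappa^2\lambda^q\nu_\lambda+2\lambda^{q-2}\int_{\{|p_1|>\kappa\lambda\}}p_1^2+2\lambda^{q-2}\|p_2\|^2 .
\]
The first term has $\ell^m$ norm at most $C\kappa^2A$ over $\lambda\leq N$, by \eqref{eq:equiv}. The other two have $\ell^1$ norms at most $C\kappa^{2-q}\|p_1\|_{L^q}^q$ and $CN^{q-2}\|p_2\|^2$, and both are bounded by $C\kappa^2A$. By H\"older's inequality,
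\begin{equation}\label{eq:step2}
\sum_{\lambda\leq N}a_\lambda^{m-1}b_\lambda\leq C\|\nabla v\|^2F_N .
\end{equation}

\emph{Step 3: the noise.} Since $g_\lambda$ vanishes outside a set of measure $\nu_\lambda\leq CA\lambda^{-q}$, we have
\[
E_\lambda\leq\nu_\lambda^{2/3}\|g_\lambda\|_{L^6}^2\leq CA^{2/3}\lambda^{-2q/3}(D_\lambda+E_\lambda).
\]
Hence $\frac12\lambda^{q-2}D_\lambda\geq cA^{-2/3}\lambda^{2q/3}a_\lambda-a_\lambda$. Now $\alpha y^{m-1}-\beta y^m\leq\alpha^m\beta^{1-m}$ for $\alpha,y\geq0$ and $\beta>0$. Thus
\[
a_\lambda^{m-1}\Bigl(m\lambda^{q-2}S-\frac12\lambda^{q-2}D_\lambda\Bigr)\leq a_\lambda^m+CS^mA^{2(m-1)/3}\lambda^{(2q-m(6-q))/3}.
\]
The power of $\lambda$ is negative by the choice of $m$. The sum over $\lambda\leq N$ is therefore at most
\[
F_N+CS^mF_N^{2/3}\leq C(F_N+S^{3m}).
\]

\emph{Step 4: conclusion.} Combining this with \eqref{eq:am}, \eqref{eq:step2}, and $F_N\geq1$, we obtain
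\[
dF_N\leq GF_N\,dt+d\MM,\qquad G=C\bigl(1+\|\nabla v\|^2+\|v\|^{6m}\bigr).
\]
So $F_N(t_0)^{-1}F_N(t)\exp(-\int_{t_0}^tG)$ is a nonnegative local supermartingale starting from $1$. It exceeds $K$ with probability at most $1/K$. By \eqref{eq:equiv},
\[
\Prb\Bigl(\sup_{t\geq t_0}F_N(t)e^{-\int_{t_0}^tG}>CK(1+\|v(t_0)\|_{L^q})^{qm}\Bigr)\leq\frac1K .
\]
These events increase with $N$, and $\|v\|_{L^{q,\infty}}^{qm}\leq C\sup_NF_N$. We conclude by letting $N\to\infty$.
\end{proof}

\begin{lemma}[\bf Bounds in probability]\label{lem:prob}
Consider a family of weak solutions whose noise coefficients obey \eqref{eq:Lip} with the same $L$, and whose initial data are a.s.\ bounded in $X$ by a common constant. Then $\sup_{[t_0,T]}\|v\|_{L^q}$ is bounded in probability, uniformly over the family, if $t_0=0$ and $q<5$, or if $t_0>0$ and $q<6$. In both cases $v\in C([t_0,T];L^q)$ a.s.
\end{lemma}

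\begin{proof}[Proof of Lemma~\ref{lem:prob}]
The exponential in Lemma~\ref{lem:Lorentz} is bounded in probability by \eqref{eq:energy:moment}, and $L^{q',\infty}\subset L^q$ for $q<q'$. This settles the first case. In the second, \eqref{eq:energy:moment} provides a deterministic $t_1\in(0,t_0)$ with $\EE\|v(t_1)\|_{L^6}^2\leq C/t_0$, and we apply Lemma~\ref{lem:Lorentz} from time $t_1$. Continuity follows by interpolation with the continuity in $H$.
\end{proof}

\section{Well-posedness and the Feller property}\label{sec:Feller}

In this section we fix
\[
4<q<5,\qquad \frac2q<\gamma<\frac12,\qquad \theta=\gamma-\frac2q,\qquad \Lambda=(1-\dz^2)^{1/2}.
\]
The powers of $\Lambda$ commute with $\Leray$. We postpone the proof of the following lemma to the end of the section.

\begin{lemma}[\bf The nonlinear term in a negative vertical norm]\label{lem:nonlinear}
For $f_1,f_2\in V$ we have
\begin{equation}\label{eq:B:dual}
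\|\Lambda^{-\gamma}B(f_1,f_2)\|_{H^{-1}}\leq C\|\nabla f_1\|\,\|f_2\|_{L^q}.
\end{equation}
For $v_1,v_2\in V$ and $g=\Lambda^{-\gamma}(v_1-v_2)$ we have
\begin{equation}\label{eq:B:diff}
\bigl|\la\Lambda^{-\gamma}(B(v_1,v_1)-B(v_2,v_2)),g\ra\bigr|\leq C\bigl(\|v_1\|_{L^q}+\|v_2\|_{L^q}\bigr)\|g\|^\theta\|\nabla g\|^{2-\theta}.
\end{equation}
\end{lemma}

\begin{lemma}[\bf The difference of two solutions]\label{lem:diff}
Let $v_1,v_2$ be weak solutions with initial data a.s.\ bounded in $X$, and with coefficients $\sigma^1,\sigma^2$ obeying \eqref{eq:Lip}. Let $\delta=v_1-v_2$ and $\tau=T\wedge\inf\{t\colon\|v_1\|_{L^q}+\|v_2\|_{L^q}\geq R\}$. Then
\[
\EE\sup_{[0,\tau]}\|\Lambda^{-\gamma}\delta\|^2+\EE\int_0^\tau\|\delta\|^2dt\leq C_{L,R,T}\Bigl(\EE\|\delta(0)\|^2+\EE\int_0^\tau\|(\sigma^1-\sigma^2)(v_2)\|^2dt\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Let $g=\Lambda^{-\gamma}\delta$ and $\eta=\|(\sigma^1-\sigma^2)(v_2)\|^2$. By \eqref{eq:B:dual}, the drift of $g$ belongs to $L^2(0,\tau;V')$, so the It\^o formula for $\|g\|^2$ applies. For any $\eps>0$, interpolation gives
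\[
\|\sigma^1(v_1)-\sigma^2(v_2)\|^2\leq2L^2\|\Lambda^\gamma g\|^2+2\eta\leq\eps\|\nabla g\|^2+C_\eps\|g\|^2+2\eta .
\]
Together with \eqref{eq:B:diff} and Young's inequality, this yields
\[
d\|g\|^2+\|\nabla g\|^2dt\leq\bigl(C_R\|g\|^2+2\eta\bigr)dt+d\MM\quad\text{on }[0,\tau].
\]
The quadratic variation of $\MM$ has density at most $4\|g\|^2(\eps\|\nabla g\|^2+C_\eps\|g\|^2+2\eta)$. We take $\eps$ small, apply the Burkholder-Davis-Gundy and Gr\"onwall inequalities, and use $\|\delta\|\leq C\|\nabla g\|$.
\end{proof}

By Lemma~\ref{lem:prob}, $\Prb(\tau<T)\to0$ as $R\to\infty$, uniformly for bounded initial data.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
After splitting $\Omega$ according to the size of $\|v_0\|_{L^5}$, we may assume that this norm is bounded. Uniqueness then follows from Lemma~\ref{lem:diff}, and the continuity of paths was shown in Section~\ref{sec:level}.

Let $\Pi_n$ be the projection onto the wave vectors $|k|\leq n$, and let $v_0^n\to v_0$ be mollifications. The coefficient $\Pi_n\sigma$ satisfies the assumptions of Theorem~\ref{thm:strong}, and it satisfies \eqref{eq:Lip} with the same $L$. Let $v^n$ be the corresponding strong solution with datum $v_0^n$. The image under $\sigma$ of a ball of $V$ is compact in $L_2(\UU,H)$, so
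\[
\omega_n(K)=\sup_{\|\nabla f\|\leq K}\|(I-\Pi_n)\sigma(f)\|^2\to0\quad\text{as }n\to\infty .
\]
We apply Lemma~\ref{lem:diff} to $v^n$ and $v^{n'}$, where $n'\geq n$. Before time $\tau$ we have
\[
\|(\Pi_n-\Pi_{n'})\sigma(v^{n'})\|^2\leq\omega_n(K)+C_RK^{-2}\|\nabla v^{n'}\|^2 .
\]
Use \eqref{eq:energy:moment}, and let first $n$, then $K$, and then $R$ tend to infinity. It follows that $\Lambda^{-\gamma}v^n$ is Cauchy in probability in $C([0,T];H)$, and that $v^n$ is Cauchy in probability in $L^2(0,T;H)$. Along a subsequence both converge a.s., which defines an adapted limit $v$.

By \eqref{eq:energy:moment} and Fatou's lemma, for almost every outcome a further subsequence is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Hence $v$ lies in this space and is weakly continuous in $H$. Along that subsequence, $u(v^n)\to u(v)$ weakly and $v^n\to v$ strongly in space-time $L^2$. Thus $B(v^n,v^n)=\nabla\cdot(u(v^n)\otimes v^n)$ and the pressures converge in distributions. Finally, $\Pi_n\sigma(v^n)\to\sigma(v)$ in $L^2(0,T;L_2(\UU,H))$, so the stochastic integrals converge in probability. Therefore $v$ is a weak solution.
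\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Feller}]
Let $v_{0,n}\to v_0$ in $X$, let $v_n$ and $v$ be the corresponding solutions, and fix $t>0$. By Lemma~\ref{lem:diff}, $\Lambda^{-\gamma}v_n(t)\to\Lambda^{-\gamma}v(t)$ in $H$ and $v_n\to v$ in $L^2(0,t;H)$, in probability.

We improve this by the energy method of \cite{Ball}. In view of \eqref{eq:Lip} and \eqref{eq:energy:moment}, the integral over $[0,t]$ of the right side of \eqref{eq:energy} for $v_n$ converges in probability to the one for $v$. Every subsequence has a further subsequence along which all these convergences hold a.s. Along it, the lower semicontinuity of $\int_0^t\|\nabla v\|^2$ gives $\limsup\|v_n(t)\|\leq\|v(t)\|$. Thus $v_n(t)\to v(t)$ weakly, and hence strongly, in $H$.

We conclude that $v_n(t)\to v(t)$ in $H$ in probability. By Lemma~\ref{lem:prob}, $v_n(t)$ is bounded in probability in $L^{11/2}$, so the convergence holds in $X$. Hence $P_t\varphi$ is continuous for $\varphi\in C_b(X)$. The Markov property follows from uniqueness and this continuous dependence by the usual argument \cite[Chapter 9]{DPZ}.
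\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonlinear}]
Let $1/r=1/2-1/q$. By \eqref{eq:aniso},
\begin{equation}\label{eq:gain}
\|\Lambda^{1-\gamma}\varphi\|_{L^r_xL^2_z}\leq C\|\varphi\|_{H^{1-\gamma+2/q}}=C\|\varphi\|_{H^{1-\theta}} .
\end{equation}
Writing $B$ in divergence form, we find that $|\la B(f_1,f_2),\Lambda^{-\gamma}\varphi\ra|$ is at most
\[
\|f_1\|_{L^4}\|f_2\|_{L^4}\|\grad\varphi\|+\|w(f_1)\|_{L^2_xL^\infty_z}\|f_2\|_{L^q_xL^2_z}\|\Lambda^{1-\gamma}\varphi\|_{L^r_xL^2_z}.
\]
This proves \eqref{eq:B:dual}. By density, it now suffices to prove \eqref{eq:B:diff} for smooth fields.

Let $\delta=v_1-v_2$ and $\psi=\Lambda^{-2\gamma}\delta$. Then
\begin{align*}
-\la B(v_1,\delta)+B(\delta,v_2),\psi\ra
&=\int(v_1\otimes\delta+\delta\otimes v_2):\grad\psi+\int w(\delta)\,v_2\cdot\dz\psi+\int w(v_1)\,\delta\cdot\dz\psi\\
&=:I_1+I_2+I_3 .
\end{align*}
For fixed $x$, write $|f|_s=\|\Lambda^sf(x,\cdot)\|_{L^2_z}$. We claim that
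\begin{equation}\label{eq:Ij}
|I_j|\leq C\int_{\TT^2}\bigl(|v_1|_0+|v_2|_0\bigr)\,|\grad g|_0\,|g|_{1-\gamma}\,dx,\qquad j=1,2,3 .
\end{equation}
Then \eqref{eq:B:diff} follows from H\"older's inequality with exponents $q,2,r$, from \eqref{eq:gain}, and from interpolation.

Since $(1-2\gamma)+\gamma>1/2$, in one dimension multiplication maps $H^{1-2\gamma}\times H^\gamma$ into $L^2$. As $|\delta|_{1-2\gamma}=|g|_{1-\gamma}$ and $|\grad\psi|_\gamma=|\grad g|_0$, we obtain \eqref{eq:Ij} for $I_1$.

Since $\gamma<1/2$, indicator functions of intervals are uniformly bounded in $H^\gamma$. Therefore $\sup_z|w(\delta)|\leq C|\grad\delta|_{-\gamma}=C|\grad g|_0$. Together with $|\dz\psi|_0\leq|g|_{1-\gamma}$, this gives \eqref{eq:Ij} for $I_2$.

For $I_3$, write $w(v_1)=-\grad\cdot\Theta$ with the periodic field $\Theta=\int_0^z(v_1-Mv_1)\,dz'$. The operator $\mathcal T=\dz\Lambda^{-2\gamma}$ is skew-adjoint. Integrating by parts in $x$, we get
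\[
I_3=\sum_{i=1}^2\int\Theta_i\bigl(\partial_i\delta\cdot\mathcal T\delta+\delta\cdot\mathcal T\partial_i\delta\bigr)=\sum_{i=1}^2\int\partial_i\delta\cdot\bigl(\Theta_i\mathcal T\delta-\mathcal T(\Theta_i\delta)\bigr).
\]
The symbol of $\mathcal T$ is $\mathrm i\,t(k)$, where $t(k)=k\la k\ra^{-2\gamma}$ and $\la k\ra=(1+k^2)^{1/2}$. For $|k|\geq|l|$ we have
\[
|t(k)-t(l)|\leq\Bigl|\int_l^k\la\xi\ra^{-2\gamma}d\xi\Bigr|\leq C|k-l|\la k\ra^{-2\gamma}\leq C|k-l|\la k\ra^{-\gamma}\la l\ra^{-\gamma}.
\]
The middle inequality is clear if $|k-l|\leq|k|/2$. Otherwise it holds because $2\gamma<1$, so that the integral is at most $C|k|\la k\ra^{-2\gamma}$. The Fourier coefficients in $z$ satisfy $|k-l|\,|\hat\Theta(k-l)|\leq|\hat v_1(k-l)|$. For fixed $x$, the $z$-integral in $I_3$ is thus bounded by
\[
C\sum_{k,l}|\grad\hat g(k)|\,|\hat v_1(k-l)|\,|\hat g(l)|\leq C|\grad g|_0\,|v_1|_0\sum_l|\hat g(l)| .
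\]
The last sum is at most $C|g|_{1-\gamma}$, since $1-\gamma>1/2$.
\end{proof}

\section{Existence of an invariant measure}\label{sec:existence}

Balls of $V$ are compact in $X$, so the energy equality alone provides the compactness for the Krylov-Bogoliubov procedure. We use a weighted form of the procedure, which allows part of the mass to escape to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Every solution belongs to $V$ at almost every time. Hence an invariant measure satisfies
\[
\mu(V)=\int\int_0^1\Prb(v(t,v_0)\in V)\,dt\,d\mu(v_0)=1 .
\]

We prove (ii) first. Let $\mu_T=T^{-1}\int_0^TP_t^*\delta_{v_0}\,dt$. If \eqref{eq:crit} fails for all $v_0$ and $R$, then by dominated convergence an invariant measure would vanish on every ball of $H$. This is impossible, so \eqref{eq:crit} is necessary.

Now assume \eqref{eq:crit}, and let $\chi(v)=(1+\|v\|^2)^{-1}$. By \eqref{eq:energy} and the It\^o formula for the concave function $\log(1+\cdot)$,
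\[
2\EE\int_0^T\chi(v)\|\nabla v\|^2dt\leq\log(1+\|v_0\|^2)+CT .
\]
The measures $\chi\mu_T$, $T\geq1$, are therefore tight on $X$. By \eqref{eq:crit}, along some sequence $T_n\to\infty$ they converge weakly to a nonzero measure, which we write as $\chi\mu$. For nonnegative $\varphi\in C_b(X)$ we have $\int\varphi\,d\mu\leq\liminf\int\varphi\,d\mu_{T_n}$, and in particular $\mu(X)\leq1$. If in addition $\varphi/\chi$ is bounded, then $\int\varphi\,d\mu_{T_n}\to\int\varphi\,d\mu$, and Theorem~\ref{thm:Feller} gives
\[
\int P_t\varphi\,d\mu\leq\liminf_{n\to\infty}\int P_t\varphi\,d\mu_{T_n}=\lim_{n\to\infty}\int\varphi\,d\mu_{T_n}=\int\varphi\,d\mu .
\]
By monotone convergence, $P_t^*\mu\leq\mu$. The two measures have the same mass, so they are equal, and $\mu/\mu(X)$ is invariant. Its ergodic decomposition provides an ergodic invariant measure.

To prove (i), let $c=2-\eps_\sigma/\lambda_1>0$. By \eqref{eq:energy} and the Poincar\'e inequality,
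\[
c\,\EE\int_0^T\|\nabla v\|^2dt\leq\|v_0\|^2+C_\sigma T .
\]
This implies \eqref{eq:crit}. For an invariant $\mu$ and $K>0$, it also gives
\[
\int\bigl(\|\nabla v\|^2\wedge K\bigr)d\mu\leq\int\Bigl(\frac{C_\sigma+\|v\|^2/T}{c}\wedge K\Bigr)d\mu .
\]
We let $T\to\infty$, and then $K\to\infty$.
\end{proof}

\section{Regularity of invariant measures}\label{sec:regularity}

For $s\geq1$, Theorem~\ref{thm:regularity} follows from a moment bound on a fixed time interval.

\begin{theorem}[\bf Power moments]\label{thm:moments}
Assume \eqref{eq:Lip}, and let $\sigma$ have regularity $s\geq1$. There is $\alpha>0$, with the values stated in Theorem~\ref{thm:regularity}, such that
\[
\EE\int_0^1\|v(t,v_0)\|_{H^{s+1}}^\alpha dt\leq C(1+\|\nabla v_0\|^2),\qquad v_0\in V .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:regularity} for $s\geq1$]
By Theorem~\ref{thm:moments}, a solution starting in $V$ belongs to $H^{s+1}$ for a.e.\ $t\in(0,1)$, almost surely. Since $\mu(V)=1$, invariance gives $\mu(H^{s+1})=1$. For the moment bound, we integrate the estimate against $\mu$ and use Theorem~\ref{thm:existence}(i).
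\end{proof}

\subsection{Moment bounds}

\begin{lemma}[\bf Product estimate]\label{lem:product}
Let $r\geq1$ and $1\leq N\leq\infty$, and let $J$ be the Fourier multiplier with symbol $j(k)=\min\{|k|,N\}^{r-1}$. Then $\|JB(v,v)\|\leq C_r\|v\|_{H^{3/2}}\|Jv\|_{H^{3/2}}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
By \eqref{eq:aniso},
\[
\|FG\|\leq\|F\|_{L^4_xL^\infty_z}\|G\|_{L^4_xL^2_z}\leq C\|\Lambda F\|_{L^2_zH^{1/2}_x}\|G\|_{H^{1/2}} .
\]
The last two norms depend only on the moduli of the Fourier coefficients, and $j(k+l)\leq C_r(j(k)+j(l))$. Hence
\[
\|JB(v,v)\|\leq C\|\Lambda Ju(v)\|_{L^2_zH^{1/2}_x}\|v\|_{H^{3/2}}+C\|\Lambda u(v)\|_{L^2_zH^{1/2}_x}\|Jv\|_{H^{3/2}} .
\]
It remains to check that $\|\Lambda Jw(v)\|_{L^2_zH^{1/2}_x}\leq C\|Jv\|_{H^{3/2}}$, including the case $J=I$. For the modes with $k_3\neq0$ this follows from $\dz w=-\grad\cdot v$. Since $w$ vanishes at $z=0$, we have $\hat w(k_h,0)=-\sum_{k_3\neq0}\hat w(k)$. Since $j(k_h,0)\leq j(k)$, the Cauchy-Schwarz inequality gives
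\[
j(k_h,0)^2|\hat w(k_h,0)|^2\leq C|k_h|^2\sum_{k_3}j(k)^2|\hat v(k)|^2,
\]
which bounds the remaining modes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By Fatou's lemma, it suffices to prove the bound for the approximations $v=v^n$ of Section~\ref{sec:Feller}, uniformly in $n$. The coefficients $\Pi_n\sigma$ satisfy \eqref{eq:reg} uniformly. For $N<\infty$, Lemma~\ref{lem:product}, interpolation, and Young's inequality give
\begin{equation}\label{eq:J}
d\|\nabla Jv\|^2+\|\Delta Jv\|^2dt\leq\bigl(C\|v\|_{H^{3/2}}^4\|\nabla Jv\|^2+\|\Pi_n\sigma(v)\|_{H^r}^2\bigr)dt+d\MM .
\end{equation}
Here $\|v\|_{H^{3/2}}^4\leq\|\nabla v\|^2\|\Delta v\|^2$ is a.s.\ integrable in time, $\|\Pi_n\sigma(v)\|_{H^r}\leq C_{n,r}(1+\|v\|)$, and the datum is smooth. We stop when $\|v\|+\int_0^t\|v\|_{H^{3/2}}^4$ becomes large, use an integrating factor and the Burkholder-Davis-Gundy inequality, and let $N\to\infty$. This shows that $v$ is locally bounded, and hence continuous, in every $H^r$. Thus \eqref{eq:J} also holds with $N=\infty$.

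Let $L_r=1+\|v\|_{H^r}^2$. We claim that for each $r\geq1$ occurring in \eqref{eq:reg} there is $\ell_r$ such that
\begin{equation}\label{eq:ladder}
\EE\int_0^1\frac{L_{r+1}}{L_r^{\ell_r}}\,dt\leq C(1+\|\nabla v_0\|^2).
\end{equation}
Estimates of this form originate in \cite{FGT}.

First let $r>1$. We have $L_{3/2}^2L_r\leq L_r^3$ if $r\geq3/2$, and $L_{3/2}^2L_r\leq L_r^{2r}L_{r+1}^{3-2r}$ otherwise. Since $3-2r<1$, we obtain from \eqref{eq:J} and \eqref{eq:reg} that
\[
dL_r+\tfrac12L_{r+1}\,dt\leq CL_r^{\ell_r}dt+d\MM
\]
for some $\ell_r\geq3$, with $\ell_2=3$ if $k_2=1$. The function $y\mapsto-y^{1-\ell_r}$ is bounded, increasing, and concave on $[1,\infty)$. Applying it to $L_r$ gives \eqref{eq:ladder}.

For $r=1$, let $Y=1+\|v\|_{L^6}^6+\|\dz v\|^2$, so that $Y\leq CL_1^3$. The proofs of \cite[Lemmas 2.2 and 2.4]{GKVZ} show that strong solutions satisfy
\begin{align*}
dY+\|\nabla\dz v\|^2dt&\leq CL_1Y\,dt+d\MM,\\
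dL_1+L_2\,dt&\leq CL_1\bigl(1+\|v\|_{L^6}^4+\|\dz v\|^2\|\nabla\dz v\|^2\bigr)dt+d\MM .
\end{align*}
The noise enters these constants only through the bound $\|\nabla\sigma(v)\|^2\leq CL_1$. The It\^o formula for $\log Y$ and \eqref{eq:energy:moment} yield
\[
\EE\int_0^1L_1^{-3}\|\nabla\dz v\|^2dt\leq C(1+\|\nabla v_0\|^2).
\]
The drift on the right side of the second inequality is at most $C(L_1^3+L_1^2\|\nabla\dz v\|^2)$. The It\^o formula for $-L_1^{-4}$ therefore gives \eqref{eq:ladder} with $\ell_1=5$.

Finally, for $\beta>0$, Young's inequality implies
\[
L_{r+1}^{\beta/(\beta+\ell_r)}\leq\frac{L_{r+1}}{L_r^{\ell_r}}+L_r^\beta .
\]
We start from $r=1$ and $\beta=1$, using \eqref{eq:energy:moment}, and iterate up to $r=\lfloor s\rfloor$. If $s$ is not an integer, we take one more step with $r=s$, using $L_s\leq L_{\lfloor s\rfloor+1}$. The first step bounds $L_2^{1/6}$, and if $k_2=1$ the second bounds $L_3^{1/19}$.
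\end{proof}

\subsection{Noise with less than one derivative}

\begin{proof}[Proof of Theorem~\ref{thm:regularity} for $0<s<1$]
Let $\beta=\min\{s,1/2\}$ and $r=2/\beta$. Then $\sigma$ grows linearly in $H^\beta$. If $\beta<s$, this follows by multiplying
\[
\|(I-\Pi_N)\sigma(v)\|\leq L\|(I-\Pi_N)v\|+CN^{-s}(1+\|\Pi_Nv\|_{H^s})
\]
by $N^\beta$ and taking the $\ell^2$ norm over dyadic $N$. For $v_0\in V$, let $v$ be the solution, and set
\[
Z(t)=e^{t\Delta}v_0+\int_0^te^{(t-t')\Delta}\sigma(v)\,dW .
\]
Stochastic maximal regularity \cite{NVW} states that for $2\leq r<\infty$, the stochastic convolution of an adapted integrand in $L^r(0,1;L_2(\UU,H^\beta))$ belongs a.s.\ to $L^r(0,1;H^{1+\beta})$. By interpolation, $v\in L^r(0,1;H^\beta)$ and $e^{t\Delta}v_0\in L^r(0,1;H^{1+\beta})$. Hence $Z\in L^r(0,1;H^{1+\beta})$, and in the same way $Z\in L^2(0,1;H^{1+s})$. Since $\sigma(v)$ is pathwise bounded in $L_2(\UU,H)$, the factorization method \cite[Chapter 5]{DPZ} also gives $Z\in L^\infty(0,1;H^{9/10})$. Note that $H^{9/10}\subset L^5$.

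We now argue pathwise. By \eqref{eq:aniso} and H\"older's inequality in $x$ with exponents $2/(1-\beta)$, $2/(1-\beta)$, and $1/\beta$,
\[
\|B(f,g)\|_{H^{2\beta-1}}\leq C\|f\|_{H^{1+\beta}}\|g\|_{H^{1+\beta}} .
\]
The norm of $e^{t\Delta}\colon H^{2\beta-1}\to H^{1+\beta}$ is at most $Ct^{-1+1/r}$. By the Hardy-Littlewood-Sobolev inequality in time,
\[
\mathcal B(f,g)=\int_0^te^{(t-t')\Delta}\Leray B(f,g)\,dt'
\]
is a bounded bilinear map on $L^r(0,\tau;H^{1+\beta})$, uniformly in $\tau\leq1$. For a small random $\tau>0$, the contraction principle thus gives a solution of $\tilde v=Z-\mathcal B(\tilde v,\tilde v)$ in this space.

The norm of $e^{t\Delta}\colon H^{2\beta-1}\to H^{9/10}$ is at most $Ct^{\beta-19/20}$, which belongs to $L^{1/(1-\beta)}(0,1)$, the dual of $L^{r/2}(0,1)$. So $\tilde v\in L^\infty(0,\tau;L^5)$. The difference $v-\tilde v$ vanishes initially and solves an equation without noise. Lemma~\ref{lem:nonlinear} and Gr\"onwall's inequality give $v=\tilde v$ on $(0,\tau)$.

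It follows that $v\in L^2(0,\tau;H^{1+s})$. This is immediate if $s\leq1/2$. If $s>1/2$, then $B(v,v)\in L^2(0,\tau;L^2)$, and so $v-Z\in L^2(0,\tau;H^2)$. By invariance and dominated convergence,
\[
\mu(H^{1+s})=\int_V\EE\,\frac1t\int_0^t\mathbf 1_{H^{1+s}}(v(t',v_0))\,dt'\,d\mu(v_0)\to1\quad\text{as }t\to0 .\qedhere
\]
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

All three examples force only shear flows, that is, fields independent of $x$. The nonlinear term vanishes on such fields.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i) and (ii)]
Let $e_k=(\cos\pi kz,0)$ and $\sigma_k=c_ke_k$ for $k\geq1$.

For (i), take $c_k^2=1/k$, and let $Z$ be the stochastic convolution. Suppose that $v$ is a weak solution. Then $\int_{\TT^2}v\,dx-Z$ solves the heat equation with an $L^2$ datum and the force $-\int_{\TT^2}B(v,v)\,dx$. By \eqref{eq:aniso}, the $L^2_z$ norm of this force is at most $C\|\nabla v\|^2$, which is integrable in time. Hence $Z\in L^2(0,1;H^1)$ a.s. But $Z$ is Gaussian and $\EE\int_0^1\|\dz Z\|^2dt\geq c\sum c_k^2=\infty$, which contradicts Fernique's theorem.

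For (ii), take $c_k^2=k^{-2s-1}\log^{-2}(1+k)$. With independent standard Gaussians $\xi_k$, the law of $\sum_kc_k(\sqrt2\pi k)^{-1}\xi_ke_k$ is invariant. It gives no mass to $H^{s+1+\eps}$, since $\sum k^{2s+2\eps}c_k^2=\infty$.
\end{proof}

For (iii), we decompose $v=U+f$, where $U=a\cos\pi z$ with $a\in\RR^2$, and $f$ is orthogonal to all fields of this form. Then $\|v\|^2=|a|^2+\|f\|^2$. Identifying $\RR^2$ with $\mathbb C$, we take
\begin{equation}\label{eq:example}
\sigma(v)\,dW=\bigl(\sqrt2\,\pi\,\mathrm i\,a\,dW^0+dW^1+\mathrm i\,dW^2\bigr)\cos\pi z .
\end{equation}
Then $\|\sigma(v)\|^2=2+2\lambda_1|a|^2$, and Theorem~\ref{thm:strong} applies. Define $\Gamma=\int B(f,f)\cos\pi z\in\RR^2$, so that $|\Gamma|\leq C\|\nabla f\|^2$. Since $B(U,f)$ and $B(f,U)$ have zero horizontal mean,
\begin{gather}
da=-(\pi^2a+\Gamma)\,dt+\sqrt2\,\pi\,\mathrm i\,a\,dW^0+dW^1+\mathrm i\,dW^2,\label{eq:a}\\
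\partial_tf-\Delta f+\Leray\bigl(U\cdot\grad f+w(f)\dz U+B(f,f)\bigr)=\Gamma\cos\pi z .\label{eq:f}
\end{gather}
The linear part of \eqref{eq:f} has a triangular structure. To exhibit it, we combine Squire's reduction \cite{Sq} with the difference of enstrophy and energy used by Marchioro \cite{Ma} for two dimensional flows. Let $h=\grad\Lap^{-1}\grad\cdot f$ be the horizontal gradient part of $f$, and set
\[
Q=\|\dz h\|^2-\pi^2\|h\|^2,\qquad \bar Q=\|\nabla\dz h\|^2-\pi^2\|\nabla h\|^2 .
\]
Since $Mh=0$, we have $\bar Q\geq\pi^2Q\geq0$.

\begin{lemma}[\bf Stability of the lowest shear mode]\label{lem:shear}
There is a constant $C_0$ such that every strong solution satisfies, with $\mathcal N=C_0\|\nabla f\|\,\|\Delta f\|^2$,
\begin{align*}
\tfrac{d}{dt}Q+\bar Q&\leq\mathcal N, &
\tfrac{d}{dt}\|h\|^2+\|\nabla h\|^2&\leq C_0|a|^2\bar Q+\mathcal N,\\
\tfrac{d}{dt}\|f\|^2+\|\nabla f\|^2&\leq C_0|a|^2\|\nabla h\|^2, &
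\tfrac{d}{dt}\|\nabla f\|^2+\|\Delta f\|^2&\leq C_0|a|^2\|\nabla f\|^2+\mathcal N .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shear}]
We test \eqref{eq:f} with $-\dz^2h-\pi^2h$, $h$, $f$, and $-\Delta f$, respectively. These fields belong to $H$ and are orthogonal to the right side. By Lemma~\ref{lem:product}, $\|B(f,f)\|\leq C\|\nabla f\|\,\|\Delta f\|$, which accounts for $\mathcal N$, while $\la B(f,f),f\ra=0$. Since $w:=w(f)=w(h)$, the last two inequalities follow at once from Young's inequality.

In the first two we may replace $f$ by $h$ in the linear terms, because the orthogonal projection $f\mapsto h$ commutes with $\Delta$ and with $U\cdot\grad$. For horizontal gradients $h,h'$ and a vector $c$ independent of $x$, two integrations by parts give
\begin{equation}\label{eq:Squire}
\int_{\TT^2}(c\cdot\grad h)\cdot h'\,dx=\int_{\TT^2}(\grad\cdot h)\,c\cdot h'\,dx ,
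\end{equation}
and both sides vanish if $h'=h$. Let $I(h,h')=\int w(h)\,\dz U\cdot h'$, so that $\la U\cdot\grad h+w\dz U,h\ra=I(h,h)$. Using $\dz^2U=-\pi^2U$ and \eqref{eq:Squire}, we find
\begin{align*}
\la U\cdot\grad h+w\dz U,-\dz^2h\ra
&=\int\bigl(\dz U\cdot\grad h-(\grad\cdot h)\dz U-\pi^2wU\bigr)\cdot\dz h\\
&=-\pi^2\int wU\cdot\dz h=\pi^2I(h,h)-\pi^2\int(\grad\cdot h)\,U\cdot h=\pi^2I(h,h).
\end{align*}
Thus $U$ drops out of the equation for $Q$, which proves the first inequality.

For the second, write $h=h_1+h_2$, where $h_1=\grad\varphi(x)\cos\pi z+\grad\psi(x)\sin\pi z$ and $h_2$ has vertical frequencies $|k_3|\geq2\pi$. Then $\|\nabla h_2\|^2\leq\bar Q$, and
\[
w(h_1)=-\pi^{-1}\bigl(\Lap\varphi\sin\pi z+\Lap\psi\,(1-\cos\pi z)\bigr).
\]
A product of three factors of vertical frequency $\pi$ has zero mean. Hence $I(h_1,h_1)$ is a multiple of $\int_{\TT^2}\Lap\psi\,a\cdot\grad\psi\,dx=0$. Since $|I(h,h')|\leq C|a|\,\|\nabla h\|\,\|\nabla h'\|$, we conclude that $|I(h,h)|\leq C|a|\,\|\nabla h\|\,\bar Q^{1/2}$. Young's inequality completes the proof.
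\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Fix $v_0\in V$, and let $\zeta=\exp(-\sqrt2\,\pi\,\mathrm i\,W^0)$. By L\'evy's theorem, $\beta=\int_0^t\zeta\,(dW^1+\mathrm i\,dW^2)$ is a planar Brownian motion. The It\^o formula and \eqref{eq:a} show that $b=\zeta a-\beta$ satisfies $\dot b=-\zeta\Gamma$. Testing \eqref{eq:f} with $f$ gives $\frac12\frac d{dt}\|f\|^2+\|\nabla f\|^2=a\cdot\Gamma$. Therefore
\[
\frac12\frac{d}{dt}\bigl(|b|^2+\|f\|^2\bigr)+\|\nabla f\|^2=\beta\cdot(\zeta\Gamma)\leq C|\beta|\,\|\nabla f\|^2 .
\]
Fix $\delta_0\in(0,1)$ with $C\delta_0\leq1/2$. For every $T>0$, the event
\[
\Omega_T=\bigl\{|\beta(t)|\leq\delta_0+(t-T)_+\text{ for all }t\geq0\bigr\}
\]
has positive probability. On this event there is a time $t_0\leq T$ with $|b(t_0)|\leq\|v_0\|$ and $\|\nabla f(t_0)\|^2\leq\|v_0\|^2/T$.

For $t\geq t_0$ let $K=K_0e^{(t-t_0)/10}$. We choose $K_0\geq1$, depending only on $\|v_0\|$, so that
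\[
K\geq2C_0(\|v_0\|+2+t-t_0)^2\quad\text{for all }t\geq t_0 .
\]
Define
\[
\mathcal E=\|\nabla f\|^2+K\|f\|^2+K^2\|h\|^2+K^3Q,\qquad
\bar{\mathcal E}=\|\Delta f\|^2+K\|\nabla f\|^2+K^2\|\nabla h\|^2+K^3\bar Q .
\]
Then $\bar{\mathcal E}\geq\pi^2\mathcal E$ and $\mathcal E(t_0)\leq CK_0^3\|v_0\|^2/T$. As long as $|b|\leq\|v_0\|+1$, we have $C_0|a|^2\leq K/2$ on $\Omega_T$, and Lemma~\ref{lem:shear} gives
\[
\frac{d}{dt}\mathcal E+\frac12\bar{\mathcal E}\leq\frac3{10}\mathcal E+3C_0K^3\mathcal E^{1/2}\bar{\mathcal E}.
\]
As long as also $3C_0K^3\mathcal E^{1/2}\leq1/4$, it follows that $\frac d{dt}\mathcal E\leq-2\mathcal E$, since $\pi^2/4-3/10>2$. In that case $K^3\mathcal E^{1/2}$ is nonincreasing, and
\[
|b(t)-b(t_0)|\leq C\int_{t_0}^t\mathcal E\leq C\mathcal E(t_0).
\]
If $T$ is large enough in terms of $\|v_0\|$, a continuity argument shows that both conditions hold for all $t\geq t_0$. Thus $\|v(t)\|\geq|\beta(t)|-\|v_0\|-1$ on $\Omega_T$, for all $t\geq T$.

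Since $|\beta(t)|\to\infty$ in probability, we have shown that
\[
\kappa(v_0):=\inf_{R\in\mathbb N}\,\liminf_{n\to\infty}\Prb\bigl(\|v(n,v_0)\|>R\bigr)\geq\Prb(\Omega_T)>0
\]
for every $v_0\in V$. An invariant measure $\mu$ would be carried by $V$, and Fatou's lemma would give $\mu(\|v\|>R)\geq\int\kappa\,d\mu>0$ for all $R$. Letting $R\to\infty$, we reach a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag1} A.~Agresti, \emph{The primitive equations with rough transport noise: global well-posedness and regularity}, arXiv:2310.01193.

\bibitem{Ag2} A.~Agresti, \emph{Lagrangian chaos and unique ergodicity for stochastic primitive equations}, arXiv:2503.14658.

\bibitem{AHHS} A.~Agresti, M.~Hieber, A.~Hussein, and M.~Saal, \emph{The stochastic primitive equations with transport noise and turbulent pressure}, arXiv:2109.09561.

\bibitem{Ball} J.~M.~Ball, \emph{Global attractors for damped semilinear wave equations}, Discrete Contin. Dyn. Syst. 10 (2004).

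\bibitem{BI} T.~Binz and Y.~Iida, \emph{Uniqueness of weak solutions to the primitive equations in some anisotropic spaces}, arXiv:2309.03443.

\bibitem{BS} Z.~Brze\'zniak and J.~Slav\'ik, \emph{Well-posedness of the 3D stochastic primitive equations with transport noise}, arXiv:2008.00274.

\bibitem{CT} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007).

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, Cambridge University Press, 1992.

\bibitem{DG} K.~Dareiotis and M.~Gerencs\'er, \emph{Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs}, J. Differential Equations 262 (2017).

\bibitem{DGTZ} A.~Debussche, N.~Glatt-Holtz, R.~Temam, and M.~Ziane, \emph{Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise}, Nonlinearity 25 (2012).

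\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{DZ} Z.~Dong and R.~Zhang, \emph{Markov selection and $W$-strong Feller for 3D stochastic primitive equations}, arXiv:1605.05793.

\bibitem{FGT} C.~Foias, C.~Guillop\'e, and R.~Temam, \emph{New a priori estimates for Navier-Stokes equations in dimension 3}, Comm. Partial Differential Equations 6 (1981).

\bibitem{GKVZ} N.~Glatt-Holtz, I.~Kukavica, V.~Vicol, and M.~Ziane, \emph{Existence and regularity of invariant measures for the three dimensional stochastic primitive equations}, J. Math. Phys. 55 (2014); arXiv:1311.4204.

\bibitem{GTW} N.~Glatt-Holtz, R.~Temam, and C.~Wang, \emph{Time discrete approximation of weak solutions to stochastic equations of geophysical fluid dynamics and applications}, Chin. Ann. Math. Ser. B 38 (2017).

\bibitem{GH} B.~Guo and D.~Huang, \emph{3D stochastic primitive equations of the large-scale ocean: global well-posedness and attractors}, Comm. Math. Phys. 286 (2009).

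\bibitem{HWW} E.~P.~Hsu, Y.~Wang, and Z.~Wang, \emph{Stochastic De Giorgi iteration and regularity of stochastic partial differential equation}, arXiv:1312.3311.

\bibitem{If} D.~Iftimie, \emph{A uniqueness result for the Navier-Stokes equations with vanishing vertical viscosity}, SIAM J. Math. Anal. 33 (2002).

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity 20 (2007).

\bibitem{LLTW} J.~Li, L.~Liu, E.~S.~Titi, and D.~Wang, \emph{Uniqueness of Leray-Hopf weak solutions to the two-dimensional viscous primitive equations}, arXiv:2610.11339.

\bibitem{LT} J.~Li and E.~S.~Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for certain class of discontinuous initial data}, arXiv:1512.00700.

\bibitem{LLL} Q.~Lin, R.~Liu, and K.~Lu, \emph{Spectral gap for the stochastic primitive equations under degenerate Brownian forcing}, arXiv:2610.05814.

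\bibitem{LTW} J.-L.~Lions, R.~Temam, and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity 5 (1992).

\bibitem{Ma} C.~Marchioro, \emph{An example of absence of turbulence for any Reynolds number}, Comm. Math. Phys. 105 (1986).

\bibitem{NVW} J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012).

\bibitem{NU} \emph{Nonuniqueness of Leray-Hopf weak solutions to the three-dimensional viscous primitive equations}, preprint, arXiv:2612.43105.

\bibitem{ON} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963).

\bibitem{Sq} H.~B.~Squire, \emph{On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls}, Proc. Roy. Soc. London Ser. A 142 (1933).

\end{thebibliography}

\end{document}
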